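\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\ssb}{\mathsf{b}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Spectral rigidity of the quaternionic Hopf structure]{Quaternionic Hopf structure on $\Sph^{4m+3}$ and spectral rigidity of the sublaplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

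\begin{abstract}
We prove that the sphere $\Sph^{4m+3}$ with the subriemannian structure of the quaternionic Hopf fibration is determined by the spectrum of its sublaplacian among all closed subriemannian manifolds whose tangent groups are quaternionic Heisenberg groups. This holds for every $m\geq1$ and for an arbitrary smooth measure, with no assumption on topology, symmetry or curvature. In dimension seven the class contains every elliptic distribution of rank four, integrable or not. We also prove that the Hopf structure is spectrally isolated among all subriemannian structures on the sphere. The proof combines heat invariants with the distribution of the eigenvalues modulo large primes.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $(M,\HH,\langle\cdot,\cdot\rangle)$ be a closed connected subriemannian manifold with a smooth measure $\mu$. Its sublaplacian $\Delta^\mu_{\rm sub}$ has discrete spectrum, and one may ask whether this spectrum determines the structure. In general it does not, as the isospectral nilmanifolds in \cite{BFIL} show. For model spaces one expects a positive answer, but this is difficult even in Riemannian geometry. S.~Tanno \cite{Ta} proved that the round sphere is determined by its spectrum in dimensions up to six. As far as we know, the problem is open from dimension seven on. For complex projective space among K\"ahler manifolds see the recent paper \cite{LX}.

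The model space studied here is the sphere $\Sph^{4m+3}_Q$ with the horizontal distribution of the quaternionic Hopf fibration
$$\Sph^3\hookrightarrow\Sph^{4m+3}\longrightarrow\mathbb{HP}^m.$$
Its heat kernel was computed in \cite{BW}. W.~Bauer and A.~Laaroussi \cite{BL} compared $\Sph^7_Q$ with a second structure of rank four, the trivializable structure $\Sph^7_T$, and distinguished the two spectra by the first heat invariant. Laaroussi \cite{La} then computed the second heat invariant of quaternionic contact manifolds. He deduced that among qc-Einstein manifolds the spectrum determines the dimension, the volume and the scalar curvature.

In the present paper we show that the spectrum determines $\Sph^{4m+3}_Q$ itself. We say that $M$ is of \emph{quaternionic type} if its tangent group at every point is isometric to a quaternionic Heisenberg group. Our results are the following (Theorems \ref{main} and \ref{isolated}).
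\begin{itemize}
\item[(A)] \emph{A closed connected manifold of quaternionic type which, for some smooth measure, is isospectral to $\Sph^{4m+3}_Q$ is isometric to $\Sph^{4m+3}_Q$.}
\item[(B)] \emph{The same conclusion holds for all subriemannian structures on $\Sph^{4m+3}$ which are $C^3$-close to the Hopf structure, whatever their tangent groups.}
\end{itemize}
In dimension seven every distribution of elliptic type carries a conformal class of metrics of quaternionic type. We do not impose the integrability condition of D.~Duchemin \cite{Du}, which is usually part of the definition of a quaternionic contact manifold. We deduce it from the spectrum.

The main step does not use heat invariants. Near the characteristic cone the sublaplacian splits into Landau levels, indexed by $\nu=2m,2m+2,\dots$. By comparing eigenvalues modulo a large prime $p$ we show that, after a fixed shift, almost all eigenvalues in the level $\nu=2p$ are divisible by $p$. Since multiplicities are integers, a certain coefficient in the Weyl law of this level then has a bounded denominator. This coefficient is a rational function of $\nu$, so it cannot have a pole. Its polar part at $\nu=0$ is the integral of a sum of squares of curvature terms, and these must vanish. After this step the first three heat invariants have the right signs to complete the proof.

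Several tools are taken from earlier work. Birkhoff normal forms along a symplectic characteristic manifold are used in \cite{CHT1,RV}. The description of Landau levels by Toeplitz operators goes back to \cite{BG,GU} and is developed in \cite{Be,Ch,CdV2}. Polynomial multiplicities for periodic flows appear in \cite{BG,CdV1}. For magnetic flows, the quartic term of the normal form is related to holomorphic sectional curvature in \cite{BBS}. Time changes of loop measures are treated in \cite{LJ}. We prove the versions that we need.

Sections \ref{sr} and \ref{hopf} contain the geometric background and the spectrum of the model. In Sections \ref{nf} and \ref{landau} we construct the normal form and the Landau levels, and Section \ref{arith} contains the arithmetic argument. Integrability and conformal flatness are the subjects of Sections \ref{integ} and \ref{flat}. The heat invariant $a_2$ is computed in Section \ref{heat}, and (A) and (B) are proved in Section \ref{rigid}.

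\section{Subriemannian geometry}\label{sr}
We refer to \cite{Mo} for the basic notions. Let $\PP$ be the Popp measure and $\Delta=\Delta^{\PP}_{\rm sub}\geq0$ the intrinsic sublaplacian. Multiplication by $(d\mu/d\PP)^{1/2}$ conjugates $\Delta^\mu_{\rm sub}$ to an operator of the form
$$A=\Delta+V,\qquad V\in C^\infty(M,\R).$$
We regard $A$ as an operator on half-densities. Its principal symbol $H(\xi)=|\xi_{|\HH}|^2$ vanishes on the \emph{characteristic cone} $\Sigma=\HH^\perp\setminus0\subset T^*M$.

For $\lambda\in\HH_x^\perp$ define $J_\lambda\in\mathfrak{so}(\HH_x)$ by $\langle J_\lambda X,Y\rangle=\lambda([X,Y])$. Assume that $J_\lambda$ is invertible for $\lambda\neq0$, with eigenvalues $\pm i\mu_1,\dots,\pm i\mu_n$, $\mu_j>0$. Then $\Sigma$ is a symplectic submanifold. We write $2N$ for its dimension and $dz$ for its symplectic volume. As $t\to0$,
$$\Tr e^{-tA}\sim\sum_{j\geq0}a_j(A)\,t^{j-N},\qquad a_j(A)=\int_Mc_j(A)\,d\PP,$$
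where the local heat invariants $c_j$ are given by Duhamel's formula on the nilpotent approximation \cite{CHT2}. By the Beals--Gaveau--Greiner formula (see \cite[Section 8]{BL}),
\begin{equation}\label{a0}
a_0(A)=(2\pi)^{-N}\int_\Sigma\prod_{j=1}^n(2\sinh\mu_j)^{-1}\,dz.
\end{equation}

\begin{defn}
$M$ is of \emph{quaternionic type} if $\HH$ has rank $4m$ and corank $3$, and each $\HH_x^\perp$ has a basis $\eta_1,\eta_2,\eta_3$ such that $J_{\eta_1},J_{\eta_2},J_{\eta_3}$ satisfy the relations of the imaginary quaternions.
\end{defn}

In this case $n=2m$, $N=n+3$, and all $\mu_j$ are equal to a fibre norm $\rho=|\lambda|$ on $\Sigma$. We denote the Hamiltonian flow of $\rho$ on $\Sigma$ by $\Phi^t$. The invariant $c_0$ is a constant, so the spectrum determines $m$ and $\PP(M)$. Throughout the paper
$$\nu=2k+n\quad(k=0,1,2,\dots),\qquad D_\nu=\binom{k+n-1}{n-1},$$
so that $\sum_\nu D_\nu e^{-\nu u}=(2\sinh u)^{-n}$. Karamata's theorem and \eqref{a0} give, for $f\in C_c^\infty(0,\infty)$ and $h\to0$,
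\begin{equation}\label{weyl}
\Tr f(hA)=(2\pi h)^{-N}\sum_\nu D_\nu\,\nu^{-N}\int_\Sigma f(\rho)\,dz+o(h^{-N}).
\end{equation}

We use the following known facts. Let $\mathsf E$ and $\mathsf H$ be the standard representations of $Sp(m)$ and $Sp(1)$. Horizontal directions have weight one and vertical directions have weight two.

\smallskip\noindent
(Q1) A manifold of quaternionic type carries a canonical parabolic geometry, and the metric determines a Weyl connection and a Rho tensor \cite{Alt,CS}. The harmonic curvature consists of a tensor $\tau\in\mathsf E\otimes S^5\mathsf H$ of weight one, present only for $m=1$, and a tensor $W\in S^4\mathsf E$ of weight two. By the Bianchi identity, the components of weight two of the torsion and curvature are linear expressions in $W$, $\nabla\tau$, $\tau\otimes\tau$ and the horizontal part of the Rho tensor.

\smallskip\noindent
(Q2) If $\tau=0$, then $M$ is a quaternionic contact manifold and has a Biquard connection $\nabla$ \cite{Bi,Du}. It preserves $\HH$, a complement $\mathcal V$, the metric and the tensor $J$. Its torsion satisfies $T(X,Y)=-[X,Y]_{\mathcal V}$ and $T(Z,X)\in\HH$ for $X,Y\in\HH$, $Z\in\mathcal V$. The horizontal curvature $R$ is the sum of $W$ and of terms linear in the scalar curvature ${\rm Scal}$ and in two tensors $T^0\in S^2\mathsf E\otimes S^2\mathsf H$ and $U\in\Lambda^2_0\mathsf E$. Here $W$ is a curvature tensor of hyperk\"ahler type, and $U=0$ for $m=1$. All other components of torsion and curvature are universal polynomials in ${\rm Scal},T^0,U$ and their covariant derivatives \cite[Sections 2--4]{IV}.

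\smallskip\noindent
(Q3) Let $\tau=0$ and $S=\frac{m+1}{4(m+2)}{\rm Scal}$. If the metric is multiplied by $\varphi=e^\Upsilon$, the operator $L=\Delta+S$ on half-densities becomes $\varphi^{-1/2}L\varphi^{-1/2}$. If the original metric is that of the Heisenberg group and $\Upsilon$ depends on one horizontal coordinate only, the transformation rules in \cite[Section 5]{IMV} give $W=0$ and
\begin{gather*}
S=-\tfrac{n+2}2\,\varphi^{-1}\big(\Upsilon''+\tfrac{n+2}2\Upsilon'^2\big),\\
|U|^2=C'\varphi^{-2}(\Upsilon''+\Upsilon'^2)^2,\qquad|T^0|^2=C''\varphi^{-2}(\Upsilon''-\Upsilon'^2)^2,
\end{gather*}
with $C''>0$, and $C'>0$ for $m\geq2$.

\section{Quaternionic Hopf structure}\label{hopf}
On $\Sph^{4m+3}_Q$ the tensors $\tau,W,T^0,U$ vanish and $S$ equals $s:=n(n+2)$. The eigenvalues of $A_0=\Delta+s$ are the products $\nu\nu'$ with $\nu<\nu'$ in $\{n,n+2,\dots\}$. The pair $(\nu,\nu')$ has multiplicity
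\begin{equation}\label{mult}
\frac{(\nu'-\nu)^2(\nu'+\nu)}{8n(n+1)}\,D_\nu D_{\nu'},
\end{equation}
see \cite{BW,BLP}. Put $\omega_\nu=D_\nu\nu^{-N}/\sum_{\nu'}D_{\nu'}\nu'^{-N}$.

\begin{lem}\label{modp}
For an odd prime $p$ and $0\leq f\in C_c^\infty(0,\infty)$, $f\neq0$,
$$\lim_{h\to0}\frac{\Tr\big(e^{2\pi iA_0/p}f(hA_0)\big)}{\Tr f(hA_0)}=\sum_{p\mid\nu}\omega_\nu.$$
\end{lem}
\begin{proof}
For fixed $\nu$, \eqref{mult} is a polynomial in $\nu'$ with leading term ${\rm const}\cdot D_\nu\nu'^{N-1}$. It is bounded by ${\rm const}\cdot\nu^{n-1}\nu'^{N-1}$ uniformly. Hence the index $\nu$ contributes the fraction $\omega_\nu$ of $\Tr f(hA_0)$, and the indices $\nu\geq K$ contribute $O(K^{-3})$. If $p\nmid\nu$, then $\nu\nu'$ is equidistributed modulo $p$. If $p\mid\nu$, it is divisible by $p$.
\end{proof}

For $u>0$ put
$$G(u)=\Big(\frac u{2\sinh u}\Big)^n,\qquad\gamma(u)=\frac{u\coth u-1}{2u^2}=\sum_{j\geq1}\frac1{\pi^2j^2+u^2}.$$
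Then $G'=-2nu\gamma G$ and $0<\gamma<\frac16$. A bar denotes the mean with respect to $u^2G(u)\,du$. We set
\begin{equation}\label{ab}
\sa=\overline{u^{-2}},\qquad\ssb=2n\,\overline{\gamma u^{-2}},\qquad\text{so that}\qquad0<3\ssb<n\sa.
\end{equation}

\begin{lem}\label{sphereheat}
For $A_0$ we have $a_1/a_0=-(n+1)\sa$ and $a_2/a_0=n(n-1)\big(\ssb-\frac{n-2}6\sa\big)$.
\end{lem}
\begin{proof}
Let $\zeta(z)=\sum D_\nu\nu^{-z}$, so $\Gamma(z)\zeta(z)=\int_0^\infty u^{z-n-1}G\,du$. The poles of $\zeta$ are simple and lie among $n,n-2,\dots$, with residues $r_n$ and $r_{n-2}=-\frac16n(n-1)(n-2)r_n$. By \eqref{mult}, up to a constant factor,
$$\Tr A_0^{-z}=\zeta(z)\zeta(z-3)-\zeta(z-1)\zeta(z-2).$$
The number $a_j$ is the residue of $\Gamma(z)\Tr A_0^{-z}$ at $z=n+3-j$. Write $I_z=\Gamma(z)\zeta(z)$. Then $a_0,a_1,a_2$ are proportional to
$$r_nI_{n+3},\qquad-(n+1)r_nI_{n+1},\qquad r_{n-2}I_{n+1}-n(n-1)r_nI_{n-1}.$$
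Finally $I_{n+1}=\sa I_{n+3}$, and integration by parts gives $I_{n-1}=\int_0^\infty G'u^{-1}du=-\ssb I_{n+3}$.
\end{proof}

\section{The normal form}\label{nf}
This section is local, and $M$ is of quaternionic type. We use semiclassical Weyl quantization $\Op$ and the Moyal product $\#$, see \cite{Zw}. Consider symplectic coordinates $(z,y)\in\R^{2N}\times\R^{2n}$ on $T^*M$ with $\Sigma=\{y=0\}$. We expand symbols in $y$ and $h$, give $y$ degree one and $h$ degree two, and write $O_j$ for terms of degree at least $j$. The flow of $|y|^2$ is $e^{2tJ}$. A series is called \emph{invariant} if it is invariant under this flow, that is, if it commutes with $|y|^2$.

\begin{lem}\label{birkhoff}
Near every point of $\Sigma$ there are such coordinates and a microlocally unitary Fourier integral operator $F$ such that the symbol $P$ of $Fh^2AF^*$ has an invariant Taylor series, and
\begin{equation}\label{P}
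P=\rho(z)|y|^2+q(z,y)+h^2q_0(z)+O_6,
\end{equation}
where $q$ is a real quartic form in $y$.
\end{lem}
\begin{proof}
All symplectic eigenvalues of the normal Hessian of $H$ are equal. By the Darboux--Weinstein theorem we can arrange $H=\rho(z)|y|^2+O(|y|^3)$. The Weyl symbol of $h^2A$ is $H+O(h^2)$, and we can choose $F$ so that this remains true after conjugation \cite[Section 2]{HS}.

If $g$ is real of degree $j\geq3$, conjugation by $e^{i\Op(g)/h}$ changes the symbol by $\pm\rho\{|y|^2,g\}+O_{j+1}$. Thus the non-invariant terms can be removed degree by degree, and Borel's lemma gives one conjugation which removes all of them. No term linear in $h$ is created. Invariant terms have even degree.
\end{proof}

We call this a \emph{chart}. Decompose
$$q=w+|y|^2q_1+q_2|y|^4,\qquad\sigma:=q_0+nq_2,$$
where $w$ and $q_1$ are harmonic in $y$, of bidegree $(2,2)$ and $(1,1)$, and $q_2$ depends on $z$ only. Since $q_1\#|y|^2=q_1|y|^2$ and $|y|^2\#|y|^2=|y|^4-nh^2$,
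\begin{equation}\label{divis}
q+h^2q_0=w+h^2\sigma+(q_1+q_2|y|^2)\#|y|^2.
\end{equation}
If $\sigma_0$ denotes the function $\sigma$ for $V=0$, then $\sigma=\sigma_0+V$.

\begin{lem}\label{unique}
The Taylor series along $\Sigma$ of $I=F^*\Op(|y|^2)F$ does not depend on the chart. Neither do $\sigma$ and $w$, the latter regarded as a polynomial on the symplectic normal space of $\Sigma$. The operator $I/h$ and the functions $\sigma$ and $|w|$ are invariant under the dilations $(x,\xi,h)\mapsto(x,c\xi,ch)$.
\end{lem}
\begin{proof}
A change of chart preserves the filtration $O_j$. On $O_j/O_{j+1}$ it acts by a change of $z$ and a unitary substitution in $y$.

Write the operator $I'$ of a second chart in the first chart. It commutes with $P$, and so does each of its Fourier components under $e^{2tJ}$. The lowest term of $\frac ih[P,\cdot]$ is $\rho\{|y|^2,\cdot\}$, so the non-invariant components vanish. Hence $I'$ commutes with $I$, and $I'-I=O_4$. The derivations $\frac ih\ad I$ and $\frac ih\ad I'$ commute and are semisimple modulo each $O_j$. Their difference raises degrees, so it is zero. Thus $I'-I$ is a constant $C(h)=O(h^2)$. A ground state of $\Op(|y|^2)$ gives a quasimode of $I'$ with eigenvalue $nh+C(h)$, and therefore $C(h)=O(h^\infty)$.

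The invariant elements $\rho(z)$ of two charts differ by $O_2$. So the term of degree four in \eqref{P} is well defined up to $\#$-multiples of $|y|^2$, and \eqref{divis} shows that $w$ and $\sigma$ are well defined. The last claim holds because dilations take charts to charts.
\end{proof}

Let $\hat u$ be the Weyl quantization with $h=1$ of a polynomial $u(y)$. Let $E_\nu$ be the eigenspace of $\widehat{|y|^2}$ with eigenvalue $\nu$; it has dimension $D_\nu$. We write $\langle\hat u\rangle_\nu$ for the normalized trace of the compression of $\hat u$ to $E_\nu$. Averaging over $U(n)$ turns $\hat u$ into a polynomial in $\widehat{|y|^2}$. Hence $\langle\hat u\rangle_\nu$ is a polynomial in $\nu$, and we may evaluate it at $\nu=0$.

\begin{lem}\label{square}
Let $c=\hat q+q_0$. Then $\langle c\rangle_0=\sigma$ and $\langle c^2\rangle_0=C_n|w|^2+\sigma^2$ with $C_n>0$.
\end{lem}
\begin{proof}
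By \eqref{divis}, $c=\hat w+\nu\hat q_1+q_2\nu^2+\sigma$ on $E_\nu$. Inequivalent representations of $U(n)$ are orthogonal, so $\langle c\rangle_\nu=q_2\nu^2+\sigma$ and
$$\langle c^2\rangle_\nu=\langle\hat w^2\rangle_\nu+\nu^2\langle\hat q_1^2\rangle_\nu+(q_2\nu^2+\sigma)^2.$$
By Schur's lemma $\langle\hat w^2\rangle_\nu/|w|^2$ does not depend on $w$. In terms of annihilation operators take $\hat w=b_1^{*2}b_2^2+b_2^{*2}b_1^2$. The trace of $\hat w^2$ on $E_\nu$ is
$$2\sum_{|\alpha|=k}(\alpha_1+1)(\alpha_1+2)\alpha_2(\alpha_2-1)=8\binom{k+n+1}{n+3}.$$
Dividing by $D_\nu$ gives a positive multiple of $(\nu^2-n^2)(\nu^2-(n+2)^2)$, which is positive at $\nu=0$.
\end{proof}

\section{Landau levels}\label{landau}
In this section $M$ is closed and of quaternionic type, and the spectrum of $A$ is contained in $\Z$. Semiclassical operators $B$ have compact microsupport away from the zero section.

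In a chart let $\iota:L^2(\R^N;E_\nu)\to L^2(\R^{N+n})$ be the isometry given by the semiclassical Hermite functions, and put $\GG=F^*\iota$. The operator $\GG^*B\GG$ is pseudodifferential on $\R^N$. The coefficient of $h^j$ in its symbol is the compression to $E_\nu$ of the quantized Taylor term of degree $2j$ of $FBF^*$. By Lemma \ref{birkhoff} we have microlocally
\begin{equation}\label{level}
hA\,\GG=\GG A_\nu,\qquad A_\nu=\Op\big(\nu\rho+hc+h^2r+\cdots\big),
\end{equation}
where $c,r,\dots$ are restrictions to $E_\nu$ of invariant operators $\hat u(z)$ that do not depend on $\nu$.

\begin{prop}\label{proj}
There are orthogonal projections $\Pi_\nu$ commuting with $A$ such that $\Pi_\nu B=\GG\GG^*B+O(h^\infty)$ if $B$ is microsupported in a chart, and $\Pi_\nu B=O(h^\infty)$ if $B$ is microsupported away from $\Sigma$. Up to a smoothing operator, $\sum_{\nu\leq K}\Pi_\nu\leq1$.
\end{prop}
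\begin{proof}
By Lemma \ref{unique} there is a selfadjoint classical pseudodifferential operator $\NN$ of order one on $M$ such that $h\NN$ has the Taylor series $I$. We choose its principal symbol positive off $\Sigma$. Put $\Pi^0=\chi(\NN-\nu)$, where $\chi\in C_c^\infty(-1,1)$, $0\leq\chi\leq1$ and $\chi(0)=1$.

Suppose the symbol of $B$ is flat on $\Sigma$. Dividing it by the symbol of $\NN$ repeatedly, we get $B=(h\NN)^jB_j+O(h^\infty)$ with $B_j$ bounded, for every $j$. Hence
\begin{equation}\label{flatop}
\psi(\NN)B=O(h^\infty)\qquad\text{for }\psi\in C_c^\infty(\R).
\end{equation}
Now let $B$ be an operator on $\R^{N+n}$ microsupported in a rotation invariant chart, and let $I_0=\Op(|y|^2)/h$. By \eqref{flatop} the $t$-derivative of $\psi(\NN)e^{-it\NN}F^*e^{itI_0}B$ is $O(h^\infty)$, uniformly in $t\in\R$. Take $\psi=1$ on $[\nu-1,\nu+1]$. Fourier inversion gives
$$\Pi^0F^*B=\psi(\NN)F^*\iota\iota^*B+O(h^\infty).$$
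Since $(\NN-\nu)F^*\iota\iota^*B=O(h^\infty)$, the factor $\psi(\NN)$ can be omitted. Thus $\Pi^0$ has the stated microlocal form.

A dyadic decomposition in frequency and \eqref{level} now show that $(\Pi^0)^2-\Pi^0$ and $[\Pi^0,A]$ are smoothing. Averaging $\Pi^0$ over the periodic group $e^{itA}$ changes it by a smoothing operator. We let $\Pi_\nu$ be the spectral projection of this average for $(\frac12,\infty)$. It commutes with $A$, and $\Pi_\nu-\Pi^0$ is smoothing. The last claim holds because the functions $\chi(\cdot-\nu)$ have disjoint supports.
\end{proof}

Fix $\nu$. A \emph{Toeplitz operator} is, up to $O(h^\infty)$, a finite sum of operators $\GG\Op(g)\GG^*$, where $g$ is a classical matrix symbol with compact support in a chart. Its trace norm is $O(h^{-N})$.

This notion is compatible with changes of chart. Indeed, every endomorphism of $E_\nu$ is the restriction of an operator $\hat u$ with $\deg u\leq2k$. So $\GG\Op(g)\GG^*=h^{-k}\Pi_\nu B\Pi_\nu$ for some $B$. In another chart this operator has a classical symbol with the same support, and the symbol has order zero because the operator is bounded. If the principal symbol $g$ is scalar, the operator equals $\Pi_\nu\Op(g)\Pi_\nu+O(h)$ for any extension of $g$ off $\Sigma$, which again does not depend on the chart. Hence Toeplitz operators form an algebra, and $[T,T']/h$ is a Toeplitz operator if $T$ has scalar principal symbol.

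\begin{lem}\label{egorov}
\begin{enumerate}
\item If $T$ is a Toeplitz operator, so is $e^{itA}Te^{-itA}$. Its support is transported by $\Phi^{-\nu t}$, and a scalar principal symbol $g$ becomes $g\circ\Phi^{\nu t}$.
\item For $f\in C_c^\infty(0,\infty)$, $\Pi_\nu f(hA)$ is a Toeplitz operator. In a chart it equals $\GG f(A_\nu)\GG^*$.
\item $\Phi^{4\pi}={\rm id}$. There is an integer $\ell$ such that $\Phi^t$ has no fixed point unless $t\in\frac{4\pi}\ell\Z$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For small $t$ this follows from \eqref{level} and Egorov's theorem for systems with scalar principal symbol. A partition of unity and iteration give all $t$.

(2) The local formula follows from \eqref{level} by Fourier inversion of $f$. It remains to exclude frequencies $1/h'$ that are not comparable to $1/h$. The local formula, applied with $h'$, shows that they contribute $O(h'^\infty)$, which suffices for $h'\leq h^{1/3}$. For $h'\geq h^{1/3}$ the operator $(hA)^j$ is $O(h^{j/3})$ on these frequencies, so they contribute $O(h^\infty)$.

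(3) Since $e^{2\pi iA}=1$, part (1) gives $\Phi^{2\pi\nu}={\rm id}$ for $\nu=n$ and $\nu=n+2$. So $\R/4\pi\Z$ acts on the compact manifold $\{\rho=1\}$ without fixed points, and it has finitely many isotropy groups.
\end{proof}

\begin{lem}\label{trace}
Let $T$ be a Toeplitz operator, $t_0\in\R$ and $j\geq0$. Uniformly for $t$ near $t_0$,
$$(t-t_0)^j\Tr(e^{-itA}T)=O(h^{j-N}).$$
If $\Phi^{\nu t_0}$ has no fixed point, then $\Tr(e^{-itA}T)=O(h^\infty)$ near $t_0$.
\end{lem}
\begin{proof}
We may assume that $T$ is supported close to a point $z_0$. There is a function $g$ with $g\circ\Phi^{\nu t}-g=\delta(t)$ near $z_0$, where $\delta=1$ if $\Phi^{\nu t_0}z_0\neq z_0$ and $\delta=\nu(t-t_0)$ otherwise. In the second case we solve $\frac d{dt}g\circ\Phi^t=1$ near $z_0$ and average $g$ over the finite isotropy group of $z_0$. Let $T_g$ be a Toeplitz operator with principal symbol $g$. Then
$$\Tr\big(e^{-itA}(e^{itA}T_ge^{-itA}-T_g)T\big)=\Tr\big(e^{-itA}[T,T_g]\big).$$
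By Lemma \ref{egorov}(1) this gives $\delta(t)\Tr(e^{-itA}T)=h\Tr(e^{-itA}T')$, where $T'$ is a Toeplitz operator supported in the support of $T$. Now iterate.
\end{proof}

\begin{lem}\label{expansion}
For $f\in C_c^\infty(0,\infty)$,
$$\Tr\big(\Pi_\nu f(hA/\nu)\big)=(2\pi h)^{-N}D_\nu\Big(\int_\Sigma f(\rho)\,dz+h\,e_1(\nu)+h^2e_2(\nu)+O(h^3)\Big).$$
The function $\nu^2e_2(\nu)$ is a polynomial in $\nu$, and its value at $\nu=0$ is
$$\frac12\int_\Sigma f''(\rho)\big(C_n|w|^2+\sigma^2\big)\,dz.$$
\end{lem}
\begin{proof}
Insert a pseudodifferential partition of unity $\sum B_\alpha$ which is subordinate to charts and independent of $\nu$. Each term is $\Tr(\GG^*B_\alpha\GG\,f(A_\nu/\nu))$. The symbol of $f(A_\nu/\nu)$ is
$$f(\rho)+h\,\frac{f'(\rho)c}\nu+h^2\Big(\frac{f''(\rho)c^2}{2\nu^2}+\frac{f'(\rho)r}\nu+f_2\Big)+O(h^3),$$
where the scalar $f_2$ depends on $f$ and $\rho$ only. All normalized traces that occur are polynomials in $\nu$, and only $c^2$ is divided by $\nu^2$. Apply Lemma \ref{square}.
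\end{proof}

\section{The spectrum modulo primes}\label{arith}
Now let $M$ be closed and of quaternionic type, and let $A$ be isospectral to $A_0$.

\begin{lem}\label{divisible}
Let $p\geq m$ be an odd prime that does not divide $\ell$, and let $\nu=2p$. All but finitely many eigenvalues of $A$ on the range of $\Pi_\nu$ are divisible by $p$.
\end{lem}
\begin{proof}
Put $\mathcal U=e^{2\pi iA/p}$ and let $f\geq0$, $f\neq0$. By Lemma \ref{expansion} and \eqref{weyl}, each level $\nu'$ contributes the fraction $\omega_{\nu'}+o(1)$ of $\Tr f(hA)$. So the complement of the levels $\nu'\leq K$ contributes a fraction that tends to zero as $K\to\infty$. If $p\nmid\nu'$, then $\Phi^{2\pi\nu'/p}$ has no fixed point, and $\Tr(\mathcal U\Pi_{\nu'}f(hA))=O(h^\infty)$ by Lemma \ref{trace}. Comparison with Lemma \ref{modp} shows that the nonnegative quantities $\Tr((1-\operatorname{Re}\mathcal U)\Pi_{\nu'}f(hA))$ are $o(h^{-N})$ whenever $p\mid\nu'$.

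Let $\Pi'=\Pi_\nu\big(1-\frac1p\sum_{j=0}^{p-1}\mathcal U^j\big)$ be the projection onto the eigenfunctions in level $\nu$ whose eigenvalue is not divisible by $p$. We have shown that
\begin{equation}\label{small}
\Tr\big(\Pi'f(hA)\big)=o(h^{-N}).
\end{equation}
Since $\Phi^{2\pi\nu/p}={\rm id}$, Lemma \ref{egorov}(1) gives $[\Pi',T]=O(h)$ for Toeplitz operators $T$ with scalar principal symbol.

Let $g$ be a real function supported in a chart, and put $X=\Op(g)\GG^*\Pi'\GG\Op(g)\geq0$. Its commutators with the position and momentum operators on $\R^N$ are $O(h)$. Hence the phase space translations $\mathcal W_\zeta$ satisfy $\|\mathcal W_\zeta^*X\mathcal W_\zeta-X\|\leq C|\zeta|$. The orthogonality relations give $\int\mathcal W_\zeta^*X\mathcal W_\zeta\,d\zeta\leq(2\pi h)^N\Tr X$. Averaging over $|\zeta|\leq\delta$, we obtain
$$\|X\|\leq C\delta+C\delta^{-2N}h^N\Tr X.$$
By \eqref{small}, $\|X\|\to0$. It follows that $\|\Pi'T\|\to0$ for every Toeplitz operator $T$, in particular for $T=\Pi_\nu f(hA)$ with $f(1)=1$. So $\Pi'$ vanishes on all eigenspaces with large eigenvalue.
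\end{proof}

\begin{thm}\label{vanish}
If $A$ is isospectral to $A_0$, then $w=0$ and $\sigma=0$ on $\Sigma$.
\end{thm}
\begin{proof}
Let $\nu=2p$ as in Lemma \ref{divisible}, and let $d(j)$ be the multiplicity of the eigenvalue $pj$ on the range of $\Pi_\nu$. For small $h$,
$$\Tr\big(e^{i\theta A/p}\Pi_\nu f(hA/\nu)\big)=\sum_jd(j)f(hj/2)e^{ij\theta}.$$
The corresponding flow $\Phi^{-2\theta}$ has fixed points only if $e^{i\ell\theta}=1$. By Lemma \ref{trace}, the product of this trace with $(1-e^{i\ell\theta})^{N+1}$ is $O(h)$, uniformly in $\theta$. Take $f=1$ near $\frac12$ and $h=1/j$. We see that the difference of order $N+1$ and step $\ell$ of the sequence $d(j)$ tends to zero. It is an integer, so it vanishes for large $j$.

Thus for large $j$, and on each residue class modulo $\ell$, $d(j)$ is an integer valued polynomial of degree at most $N$. The mean $d_*$ of these $\ell$ polynomials has coefficients in the group $\Lambda=(N!\,\ell^{N+1})^{-1}\Z$, which does not depend on $p$. By Poisson summation,
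$$\Tr\big(\Pi_\nu f(hA/\nu)\big)=\int_0^\infty d_*(x)f(hx/2)\,dx+O(h^\infty).$$
Now choose $f$ with $\int f(x)x^{N-3}dx=1$ and compare the coefficients of $h^{2-N}$. We find that
$$e(\nu):=(2\pi)^{-N}D_\nu e_2(\nu)\in\Lambda\qquad\text{for infinitely many }\nu.$$

The polynomial $\nu^2e(\nu)$ takes rational values at infinitely many integers, so it has rational coefficients. Write $e(\nu)$ as a polynomial plus $\alpha\nu^{-1}+\beta\nu^{-2}$. Along our sequence the latter expression lies in a fixed discrete subgroup of $\mathbb Q$ and tends to zero. Therefore $\alpha=\beta=0$. The polynomial $D_\nu$ has only simple zeros, so $\nu^2e_2(\nu)$ vanishes at $\nu=0$.

By Lemma \ref{unique} the function $C_n|w|^2+\sigma^2$ is homogeneous of degree zero. Also $\int f''(x)x^{N-1}dx=(N-1)(N-2)\neq0$. Lemma \ref{expansion} now shows that the integral of $C_n|w|^2+\sigma^2$ over $\{\rho=1\}$ is zero.
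\end{proof}

\section{On the integrability of the distribution}\label{integ}
Let $M$ be of quaternionic type, and let $\sigma_*(x)$ be the mean of $\sigma_0$ over the unit sphere in $\HH_x^\perp$. Denote by ${\rm Scal}$ the trace of the horizontal Rho tensor, normalized so that it agrees with (Q2) when $\tau=0$.

\begin{lem}\label{weighttwo}
The functions $\sigma_*$ and $c_1(\Delta)$ are universal linear combinations of ${\rm Scal}$ and $|\tau|^2$.
\end{lem}
\begin{proof}
In normal coordinates of the canonical connection, the terms $X_i^{(l)}$ in the anisotropic expansion of a parallel horizontal frame are universal polynomials of weight $l+1$ in torsion, curvature and their covariant derivatives (compare \cite{Ku,La}). Both functions depend smoothly on finitely many of these terms and scale with weight two. So they are $Sp(m)Sp(1)$-invariant polynomials of weight two.

We apply (Q1). The representations that contain $W$ and $\nabla\tau$ have no invariant vector. The horizontal Rho tensor has exactly one invariant, and so has $\tau\otimes\tau$.
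\end{proof}

Put $S:=-\sigma_*$ and $L:=\Delta+S$. Theorem \ref{vanish}, applied to $A_0$ itself, gives $S=s$ on $\Sph^{4m+3}_Q$. So this notation agrees with (Q3) when $\tau=0$. By Lemmas \ref{weighttwo} and \ref{sphereheat} there is a constant $\kappa$ such that
\begin{equation}\label{c1}
c_1(L)=-\frac{(n+1)\sa}s\,c_0\,\big(S+\kappa|\tau|^2\big).
\end{equation}

\begin{prop}\label{kappa}
For $m=1$ we have $\kappa>0$.
\end{prop}
\begin{proof}
It suffices to find an example with $S<0$ and $c_1(L)=0$. Let $K=\operatorname{diag}(k_1,k_2,k_3)$ be invertible with $\tr K=0$. Consider the free nilpotent group of step two with generators $Y_1,Y_2,Y_3$, where $[Y_1,Y_2]=Z_3$ and cyclically. On its product with $\R$ we declare the vector fields
$$X_0=\partial_x,\qquad X_j=e^{-k_jx}Y_j+k_j^{-1}\sinh(k_jx)Z_j\qquad(j=1,2,3)$$
to be orthonormal. With $\tilde Z_j=e^{k_jx}Z_j$ we have
$$[X_0,X_j]=\tilde Z_j-k_jX_j,\qquad[X_0,\tilde Z_j]=k_j\tilde Z_j,\qquad[X_1,X_2]=\tilde Z_3\ \text{ and cyclically}.$$
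This is a left-invariant structure of quaternionic type, and $\Delta=-\sum X_j^2$.

Take the Fourier transform on the nilpotent factor, so that $Z\mapsto i\lambda$ and $\lambda\cdot Y\mapsto iC$. The Plancherel measure is a multiple of $d\lambda\,dC$. Translations in $x$ identify the transformed operators along the orbits of the volume preserving flow $\dot\lambda=K\lambda$, $\dot C=|\lambda|^2$. Almost every orbit crosses $C=0$ exactly once. There the operator is
$$\Delta_\lambda=-\partial_x^2+\big|e^{-Kx}y+K^{-1}\sinh(Kx)\lambda\big|^2,$$
where $y\perp\lambda$ has components $y_1,y_2$ with $[y_1,y_2]=i|\lambda|$. Consequently the heat kernel on the diagonal is
\begin{equation}\label{planch}
{\rm const}\cdot\int_{\R^3}|\lambda|^2\Tr e^{-t\Delta_\lambda}\,d\lambda.
\end{equation}
Near $\Sigma$ these transformations are microlocally unitary Fourier integral operators. Hence $\langle c\rangle_\nu$ can be computed as the mean shift of the eigenvalue $\nu|\lambda|$ of $\Delta_\lambda$, to second order in $K$. By scaling, this shift does not depend on $|\lambda|$.

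Let $|\lambda|=1$. Write $K\lambda=\alpha\lambda+\beta$ with $\beta\perp\lambda$, and choose the axes so that $\langle Ky,y\rangle=-\frac\alpha2|y|^2+\delta(y_1^2-y_2^2)$. Then $\tr K^2=\frac32\alpha^2+2|\beta|^2+2\delta^2$. Up to terms of third order in $K$,
\begin{align*}
\Delta_\lambda={}&(-\partial_x^2+x^2)+|y|^2+\big(\alpha x|y|^2-2\delta x(y_1^2-y_2^2)-2x^2\langle y,\beta\rangle\big)\\
&+\big(2x^2|Ky|^2+\tfrac43x^3\langle y,K^2\lambda\rangle+\tfrac13x^4|K\lambda|^2\big).
\end{align*}
Let $\nu_1,\nu_2$ be the eigenvalues of the two oscillators, so $\nu_1+\nu_2=\nu$. Their means over a level are $\langle\nu_i^2\rangle=\frac13(\nu^2-1)$ and $\langle\nu_1\nu_2\rangle=\frac16(\nu^2+2)$. We get $\langle x^2|y|^2\rangle=\frac1{12}(\nu^2+2)$ and $\langle x^4\rangle=\frac18(\nu^2+2)$. So the quartic terms contribute
$$\tfrac1{24}(\nu^2+2)\big(2\alpha^2+3|\beta|^2+4\delta^2\big).$$
For the cubic terms we use second order perturbation theory. The perturbation $x(y_1^2+y_2^2)$ gives the shift $-\frac14\nu_2^2$, with mean $-\frac1{12}(\nu^2-1)$. The perturbation $x(y_1^2-y_2^2)$ gives $\frac1{24}(\nu_2^2+3)-\frac13\nu_1\nu_2$, with mean $-\frac1{24}\nu^2$. The term $2x^2\langle y,\beta\rangle$ is $|\beta|$ times a sum of one perturbation of each kind, with the oscillators exchanged. Mixed terms have trace zero by rotation symmetry. So the cubic terms contribute
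$$-\tfrac1{24}\nu^2\big(2\alpha^2+3|\beta|^2+4\delta^2\big)+\tfrac1{12}\big(\alpha^2+|\beta|^2\big).$$
The sum is $\langle c\rangle_\nu=\frac16\tr K^2$, for all $\nu$ and all $\lambda$. Lemma \ref{square} gives $S=-\frac16\tr K^2<0$.

Finally, $c_1(\Delta)$ is the term of second order in $K$ of \eqref{planch} at $t=1$. It may be computed under the integral sign. Indeed, in Duhamel's formula the variable $C/|\lambda|$ has Gaussian decay, and the translation in $x$ used above is $O(|C|/|\lambda|^2)$. A cut-off of the region $|\lambda|<\varepsilon$ therefore changes the second order term by $O(\varepsilon^3\cdot\varepsilon^{-2})$. We conclude that $c_1(\Delta)=-\frac16c_0\tr K^2$, that is, $c_1(L)=0$.
\end{proof}

\section{The conformal curvature}\label{flat}
\begin{prop}\label{W}
If $\tau=0$ and $w=0$, then $W=0$.
\end{prop}
\begin{proof}
Fix $z_0=(x_0,\lambda_0)\in\Sigma$ with $|\lambda_0|=1$, and put $J=J_{\lambda_0}$. We claim that
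\begin{equation}\label{holsec}
4q(z_0,v)\equiv\pm\langle R(v,Jv)Jv,v\rangle\pmod{|v|^2}
\end{equation}
as polynomials in $v\in\HH_{x_0}$. To prove this we follow one geodesic in two ways.

Write covectors as $(\mathbf v,\lambda)\in\HH\oplus\HH^\perp$. By (Q2), Hamilton's equations for $H$ are
$$\dot x=2\mathbf v,\qquad\nabla_t\mathbf v=2J_\lambda\mathbf v,\qquad(\nabla_t\lambda)(Z)=-2\langle\mathbf v,T(\mathbf v,Z)\rangle.$$
Start at $(\varepsilon v,\lambda_0)$. In a frame that is parallel along the geodesic, $\lambda=\lambda_0+\varepsilon^2\lambda_2(t,v)+O(\varepsilon^3)$ with $\lambda_2$ quadratic in $v$. In this frame the value of $\mathbf v$ at time $\pi$ is
$$\varepsilon v+2\varepsilon^3\int_0^\pi e^{-2tJ}J_{\lambda_2}e^{2tJ}v\,dt+O(\varepsilon^4).$$
Since $\langle J_{\lambda_2}u,Ju\rangle=\langle\lambda_2,\lambda_0\rangle|u|^2$, the inner product of the integral with $Jv$ is divisible by $|v|^2$.

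Up to $O(\varepsilon^2)$, the curve $x(t)$ is a circle that encloses the bivector $\pi\varepsilon^2v\wedge Jv$. Choose a local frame of $\HH$ whose connection form vanishes at $x_0$. Parallel transport along the curve is then $1\pm\pi\varepsilon^2R(v,Jv)+O(\varepsilon^3)$. In this frame $\mathbf v(\pi)-\mathbf v(0)=O(\varepsilon^3)$, and the coefficient of $\varepsilon^3$ in $\langle\mathbf v(\pi)-\mathbf v(0),Jv\rangle$ is
$$\pm\pi\langle R(v,Jv)Jv,v\rangle\pmod{|v|^2}.$$

Now use a chart. There $\mathbf v=\mathcal M(z)y+O(|y|^2)$, and we identify $\R^{2n}$ with $\HH_{x_0}$ by $\mathcal M(z_0)$. The initial point has coordinates $z_\varepsilon=z_0+O(\varepsilon)$ and $y_\varepsilon=\varepsilon v+O(\varepsilon^2)$. By \eqref{P},
\begin{align*}
z(\pi)&=z_\varepsilon+\pi\varepsilon^2|v|^2X_\rho+O(\varepsilon^3),\\
y(\pi)&=e^{2\pi\rho(z_\varepsilon)J}y_\varepsilon+\pi\varepsilon^3J\nabla q(v)+O(\varepsilon^4),
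\end{align*}
where $X_\rho$ is the generator of $\Phi^t$. Since $\mathbf v(\pi)-\mathbf v(0)=O(\varepsilon^3)$, we must have $\rho(z_\varepsilon)=1+\varepsilon^2\rho_2(v)+O(\varepsilon^3)$ with $\rho_2$ quadratic. The same coefficient of $\varepsilon^3$ is therefore
$$4\pi q(v)+\pi|v|^2\big(2\rho_2(v)+\langle(X_\rho\mathcal M)v,Jv\rangle\big).$$
This proves \eqref{holsec}.

If $w=0$, it follows that $\langle R(v,Jv)Jv,v\rangle$ is divisible by $|v|^2$. The $Sp(m)$-module $S^4\mathsf E$ does not occur among quadratic forms, nor in the modules containing ${\rm Scal}$, $T^0$ and $U$. So the $S^4\mathsf E$-component of this quartic, which is $\langle W(v,Jv)Jv,v\rangle$, vanishes. A K\"ahler curvature tensor is determined by its holomorphic sectional curvature, and hence $W=0$.
\end{proof}

\section{Small time asymptotics in the conformally flat case}\label{heat}
Let $M$ be closed with $\tau=0$ and $W=0$. As in Lemma \ref{weighttwo}, $c_2(L)$ is an invariant polynomial of weight four. By (Q2) it is a sum of quadratic terms in $S,U,T^0$ and of linear terms in their derivatives. Vertical derivatives can be written as commutators of horizontal ones, so the linear terms are horizontal divergences up to quadratic terms. The three tensors lie in inequivalent irreducible representations. With the constants of (Q3) we can therefore write
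\begin{equation}\label{a2}
a_2(L)=c_0\frac{n(n+1)}2\int_M\Big(\alpha\Big(\frac{2S}{n+2}\Big)^2+\beta_1\frac{|U|^2}{C'}+\beta_2\frac{|T^0|^2}{C''}\Big)d\PP,
\end{equation}
where the middle term is absent for $m=1$.

We determine the constants on a compact quotient of the Heisenberg group. Multiply the metric by a periodic function $\varphi>0$ of the first horizontal coordinate. The Popp measure is then multiplied by $\varphi^{n+3}$. With respect to the original measure put
$$X=\int\varphi^{n-1}\varphi''^2,\qquad Y=\int\varphi^{n-3}\varphi'^4.$$

\begin{lem}\label{loops}
For this metric,
$$a_2(L)=c_0\frac{n(n+1)}2\Big(\frac{3(n-1)\ssb-n(n-2)\sa}{16n(n+1)}\,X-\frac{(n-1)(n-2)(n\sa-2\ssb)}{48n(n+1)}\,Y\Big).$$
\end{lem}
\begin{proof}
By (Q3), $L=\varphi^{-1/2}\Delta_0\varphi^{-1/2}$, where $\Delta_0$ is the flat sublaplacian. Let $\mathbb E_t$ denote integration over the loops of duration $t$ of the diffusion generated by $-\Delta_0$, with total mass $\Tr e^{-t\Delta_0}$. Let $[\varphi]$ be the time average of $\varphi$ along a loop. For $j>N$ and $\eta>0$, the Feynman--Kac formula gives
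$$\int_0^\infty t^je^{-\eta t}\Tr e^{-tL}\,\frac{dt}t=\int_0^\infty\mathbb E_t\Big((t[\varphi])^je^{-\eta t[\varphi]}\Big)\frac{dt}t,$$
since both sides equal $(j-1)!\Tr\big(\varphi(\Delta_0+\eta\varphi)^{-1}\big)^j$. Compare the expansions as $\eta\to\infty$. It follows that $a_l(L)$ is the coefficient of $t^{l-N}$ in the expansion of $\mathbb E_t([\varphi]^{N-l})$.

Up to exponentially small terms, the first coordinate of a loop is $x+\sqrt t\,\xi(\theta)$, $0\leq\theta\leq1$. Here $x$ is uniformly distributed and $\xi$ has time average zero. To find the law of $\xi$, write the condition that the central coordinates return as a Fourier integral over $\lambda\in\R^3$, and put $u=|\lambda|$. Integrating out the coordinate in the direction $J_\lambda e_1$ gives the weight $\exp(-u^2\int\xi^2)$. Each of the other $n-1$ planes gives L\'evy's factor $u/\sinh u$. So the law of $\xi$ is a mixture, with weight $u^2G(u)\,du$, of stationary Gaussian loops whose $j$-th Fourier coefficient has variance $\frac12(\pi^2j^2+u^2)^{-1}$. Hence
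$$E\int\xi^4=3\,\overline{\gamma^2},\qquad E\Big(\int\xi^2\Big)^2=\overline{\gamma^2}-\tfrac12\,\overline{\gamma'/u}.$$
Taylor's formula for $[\varphi]^{n+1}$ now gives
$$\frac{a_2(L)}{c_0}=\frac{n+1}8\,\overline{\gamma^2}\int\varphi^n\varphi''''+\frac{n(n+1)}8\Big(\overline{\gamma^2}-\tfrac12\,\overline{\gamma'/u}\Big)X.$$
Integration by parts yields $\int\varphi^{n-2}\varphi'^2\varphi''=-\frac{n-2}3Y$ and $\int\varphi^n\varphi''''=nX-\frac13n(n-1)(n-2)Y$.

It remains to compute the two means. From $G'=-2nu\gamma G$ and from the Riccati equation $2u\gamma'=1-6\gamma-4u^2\gamma^2$ we obtain
$$\overline{\gamma'/u}=2n\,\overline{\gamma^2}-\frac\ssb{2n}=\frac\sa2-\frac{3\ssb}{2n}-2\,\overline{\gamma^2}.$$
Thus $\overline{\gamma^2}=(n\sa-2\ssb)/(4n(n+1))$, and the formula follows.
\end{proof}

\begin{prop}\label{signs}
We have $\beta_2<0$ for all $m$, and $\beta_1<0$ for $m\geq2$.
\end{prop}
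\begin{proof}
On the sphere $2S/(n+2)=2n$, so Lemma \ref{sphereheat} gives
$$\alpha=\frac{(n-1)(6\ssb-(n-2)\sa)}{12n^2(n+1)}.$$
For $\varphi=e^\Upsilon$ and any constant $b$,
$$\int\varphi^{n+1}\big(\Upsilon''+(1+b)\Upsilon'^2\big)^2=X+b\Big(b-\frac{2(n-2)}3\Big)Y.$$
By (Q3), the three terms of \eqref{a2} correspond to $b=\frac n2$, $0$ and $-2$. The functionals $X$ and $Y$ are linearly independent, so Lemma \ref{loops} gives
\begin{align*}
\alpha+\beta_1+\beta_2&=\frac{3(n-1)\ssb-n(n-2)\sa}{16n(n+1)},\\
\frac{n(8-n)}{12}\,\alpha+\frac{4(n+1)}3\,\beta_2&=-\frac{(n-1)(n-2)(n\sa-2\ssb)}{48n(n+1)}.
\end{align*}
The solution is
\begin{align*}
\beta_1&=-\frac{n^2-4}{24n^2(n+1)^2}\Big((n^2-n+1)\sa-3(n-1)\ssb\Big),\\
\beta_2&=-\frac{n-1}{48n(n+1)^2}\Big((n-2)^2\sa-3(n-5)\ssb\Big).
\end{align*}
For $n=2$ this gives $\beta_1=0$, in agreement with $U=0$. By \eqref{ab} the first bracket exceeds $\sa$. The second bracket is positive for $n\leq4$, and it exceeds $(n+4)\sa$ for $n\geq6$.
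\end{proof}

\section{Spectral rigidity}\label{rigid}
\begin{thm}\label{main}
Let $M$ be a closed connected subriemannian manifold of quaternionic type with a smooth measure $\mu$. If $\Delta^\mu_{\rm sub}$ is isospectral to the intrinsic sublaplacian of $\Sph^{4m+3}_Q$, then $M$ is isometric to $\Sph^{4m+3}_Q$ and $\mu$ is a constant multiple of the Popp measure.
\end{thm}
\begin{proof}
The operator $\Delta^\mu_{\rm sub}+s$ is conjugate to an operator $A=\Delta+V$ which is isospectral to $A_0$. By \eqref{a0}, $M$ has the dimension and the Popp volume of the sphere. Theorem \ref{vanish} gives $w=0$ and $\sigma_0+V=0$. In particular $V=S$ and $A=L$.

From $a_1(L)=a_1(A_0)$ and \eqref{c1} we obtain
$$\int_M\big(S+\kappa|\tau|^2\big)\,d\PP=s\,\PP(M).$$
The lowest eigenvalue of $L$ is $s$. Hence $\int_MS\,d\PP\geq s\,\PP(M)$, with equality only if the constant function is the ground state. By Proposition \ref{kappa} it follows that $\tau=0$ and that equality holds. So $S\equiv s$, and the ground state $(d\mu/d\PP)^{1/2}$ is constant.

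Proposition \ref{W} now gives $W=0$. Comparing $a_2(L)$ with $a_2(A_0)$ and using \eqref{a2} and Proposition \ref{signs}, we find $U=0$ and $T^0=0$.

By (Q2), the torsion and curvature of the Biquard connection are parallel and agree with those of the sphere. This connection preserves a Riemannian metric on the closed manifold $M$, so it is complete. By the Cartan--Ambrose--Hicks theorem \cite[Chapter VI, \S7]{KN}, the universal cover of $M$ is isometric to $\Sph^{4m+3}_Q$. The volumes agree, so the covering is trivial.
\end{proof}

An elliptic distribution of rank four in dimension seven determines a conformal class of metrics on $\HH$, namely those for which the forms $\langle J_\lambda\cdot,\cdot\rangle$ are self-dual \cite{Du,Mo}. These metrics are of quaternionic type.

\begin{cor}
Let $\HH$ be an elliptic distribution on a closed connected $7$-manifold, with any metric in its conformal class and any smooth measure. If this structure is isospectral to $\Sph^7_Q$, then it is isometric to $\Sph^7_Q$.
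\end{cor}

Near the Hopf structure the assumption on the tangent groups can be removed.

\begin{thm}\label{isolated}
In the space of all subriemannian structures of rank $4m$ on $\Sph^{4m+3}$, the Hopf structure has a $C^3$-neighbourhood with the following property. Every structure in it which, for some smooth measure, is isospectral to $\Sph^{4m+3}_Q$ is isometric to $\Sph^{4m+3}_Q$.
\end{thm}
\begin{proof}
In a small neighbourhood we have $\max\mu_j<2\min\mu_j$ at every point of $\Sigma$. Put $\rho=\frac1n\sum\mu_j$, which is smooth, and let $\Phi^t$ be its flow on $\Sigma$. We first show that $\Phi^{2\pi n}={\rm id}$.

There are local symplectic coordinates in which $H=\langle\mathcal M(z)y,y\rangle+O(|y|^3)$, where $\mathcal M$ commutes with $J$ and has the eigenvalues $\mu_j$. Since $\mu_i+\mu_j>\mu_k$ for all indices, the proof of Lemma \ref{birkhoff} removes the non-invariant terms of degree three and four. For the lowest level we obtain, in place of \eqref{level},
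$$hA\,\GG=\GG\Op(n\rho+hc)+O(h^{3/2}).$$
Consider a state $\GG u$ with $u$ concentrated at a point $z$. For small $t$, $e^{-itA}\GG u$ is, up to $O(h^{1/2})$, a state of the same kind concentrated at $\Phi^{nt}z$. The functions $|y|^2$ of two charts agree modulo $O_3$, so this class of states does not depend on the chart, up to $O(h^{1/2})$. We can therefore iterate, and $e^{2\pi iA}=1$ gives $\Phi^{2\pi n}={\rm id}$.

For the Hopf structure $\Phi^t$ is the geodesic flow along the fibres at speed two. It is a free circle action of period $\pi$. For a nearby isospectral structure, $\Phi^\pi$ generates a finite group of maps of $\{\rho=1\}$ that are all close to the identity. By Newman's theorem \cite{Ne}, $\Phi^\pi={\rm id}$. This circle action is $C^1$-close to a free one, so it is free. It is the Reeb flow of the Liouville form on $\{\rho=1\}$. Hence the volume of $\{\rho\leq1\}$ is $\pi^N/N!$ times an integer, which is a Chern number of the quotient. By continuity this volume is the same as for the Hopf structure.

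The function $-\log\sinh$ is strictly convex. By \eqref{a0} and Jensen's inequality,
$$a_0(A)\geq(2\pi)^{-N}\int_\Sigma(2\sinh\rho)^{-n}dz=a_0(A_0),$$
with equality only if $\mu_1=\dots=\mu_n$ everywhere. Equality holds, so $J_\lambda^2=-\rho(\lambda)^2$. For a $\rho$-orthonormal basis of $\HH_x^\perp$, the operators $J_{\eta_i}$ are anticommuting complex structures. Their product is an involution close to $\pm1$, so it equals $\pm1$. The structure is therefore of quaternionic type, and Theorem \ref{main} applies.
\end{proof}

\section{Open problems}
\begin{enumerate}
\item Is $\Sph^7_Q$ determined by its spectrum among all closed subriemannian $7$-manifolds of rank four? Theorem \ref{isolated} gives only a local answer. Far from the Hopf structure the Landau levels can cross, and our method does not control the Schr\"odinger group at these crossings.
\item Is the trivializable structure $\Sph^7_T$ spectrally isolated? Its characteristic cone is not symplectic, so Section \ref{nf} does not apply.
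\item Let $M$ be of quaternionic type and isospectral to a quotient of $\Sph^{4m+3}_Q$ by a finite group of isometries. Is $M$ itself such a quotient?
\end{enumerate}

\end{document}
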